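\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\title{On the Stability of Sparsifiers under Adversarial Updates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A summary is easiest to use when it seldom changes. A sparsifier summarizes a long sum of functions by a few reweighted terms, and when terms are inserted and deleted we would like to revise only a few weights. Random sampling often achieves this if the updates are fixed in advance, but it breaks down when they react to the sample. This obstacle was recently overcome for graphs. For hypergraphs, general matrices, codes and coresets it has remained.

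We show that in all of these settings a deterministic online algorithm needs only polylogarithmically many weight changes per update, amortized, for any fixed accuracy. In particular, a spectral sparsifier with $\tilde O(n/\eps^2)$ hyperedges can be maintained for hypergraphs of any rank with $\tilde O(1/\eps^2)$ changes per update. Our sampling probabilities are stable optima in the sense of Cohen, Cormode, Duffield and Lund, and the sample is repaired by local redrawing. The general results bound changes and not running time. For spectral approximation of matrices we also give a randomized polynomial-time algorithm.
\end{abstract}

\section{Introduction}

Sparsification theorems are usually stated for a fixed input. Given a sum of many nonnegative functions, they supply a few terms that, after reweighting, approximate the sum at every point. In use, however, terms are added and withdrawn, and the sparsifier feeds some other computation that pays for every term it has to revise. Building the sparsifier anew after each update may revise all of it. We would like the same accuracy, at nearly the same size, with a handful of revisions.

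Consider a routine that works on a sample of the constraints of a large problem and retires the constraints it has dealt with. The deleted items are then exactly the sampled ones, and the usual concentration bounds no longer apply. A source of updates that can watch the output in this way is called an \emph{adaptive adversary}, and the number of revisions is called the \emph{recourse}.

Bernstein et al.~\cite{BBP} pointed out that recourse against an adaptive adversary is a barrier in its own right. Even with unlimited computation, it was unclear whether a sparsifier can be maintained with polylogarithmically many changes per update. The question has since been answered for spanners~\cite{BBP,BSS} and for spectral sparsifiers of graphs~\cite{Rev}. To our knowledge it has remained open for the main kinds of sparsifiers beyond graphs:

\begin{trivlist}
\item {\sl Hypergraphs and submodular functions:}
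A hyperedge contributes the squared range of a vector $x$ over its vertices, and a symmetric submodular function contributes its Lov\'asz extension. For a fixed input on $n$ vertices, $\tilde O(n/\eps^2)$ terms suffice~\cite{Lee,JLLS}.
\item {\sl Matrices:}
A row $v$ contributes $|\langle v,x\rangle|^q$. A sparsifier is a subspace embedding made of rows of the matrix~\cite{BLM}.
\item {\sl Codes:}
A coordinate of a linear code contributes $1$ if it is nonzero in the codeword. A sparsifier preserves all Hamming weights~\cite{KPS}.
\item {\sl Clustering:}
A point contributes its squared distance to the nearest of $k$ centers. A sparsifier is a coreset~\cite{LS,FL}.
\end{trivlist}

\head{Contributions:}
We answer the question positively in all four settings (Theorem~\ref{thm:main}). Over $m$ insertions and any deletions, our algorithms make $O(\eps^{-2}\log^4(m/\eps))$ changes per update, amortized. This bound does not depend on the dimension. In the first three settings the size is $\tilde O(d/\eps^2)$ in dimension $d$, which is nearly optimal already for static graphs~\cite{ACK}. The solution has two parts.

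\begin{itemize}
\item {\em Stable samples}:
We express accuracy through local tests, chosen so that a test which costs $c$ changes to repair fails with probability exponentially small in $c$. A deletion gives the adversary only logarithmically many bits of choice. It can therefore force only a polylogarithmic amount of repair.

\item {\em Stable PPS probabilities}:
The tests need PPS (probability proportional to size) probabilities that stay valid and change little as items disappear. Here we use the central idea of Cohen, Cormode, Duffield and Lund~\cite{CCDL}: choose each new output to maximize its fitness minus a fixed price times its distance from the current one. We take the fitness to be a log-volume or a sum of ranks. Its bounded range limits the sample size, and the absence of a profitable further move certifies the tests.
\end{itemize}

\section{Relation to oblivious and graph algorithms}

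One might try to replace each deleted sample by a fresh draw. Suppose that half of a huge population is red and that one query counts the red items. The adversary keeps deleting sampled red items. Half of the replacements are not red, so after a number of deletions proportional to the sample size no red item is sampled, while the population has barely changed. Sampling the red items separately cures this query, but a sparsifier must serve exponentially many overlapping queries.

Earlier work avoids this attack by restricting the updates or the input. If the updates are fixed in advance, polylogarithmic bounds are known for graphs~\cite{ADK} and hypergraphs~\cite{KLP,GM}. If there are no deletions, sampling tolerates adaptivity~\cite{BHM,GKP}. For graphs, polylogarithmic approximations can be maintained adaptively through expander decomposition~\cite{BBP,MPS}, and a recent paper achieves $1\pm\eps$ with polylogarithmic amortized update time~\cite{Rev}. These algorithms are much faster than ours, and we do not improve on their running times. The general technique that remains is merge-and-reduce~\cite{HK}, which recomputes whole sparsifiers after each update. Its recourse bound is at least the size of the sparsifier.

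Our analysis borrows several tools. The repair loop is that of Moser and Tardos~\cite{MT}, which Haeupler et al.~\cite{HMR} study under adaptive updates. The chaining goes back to~\cite{BLM}, and the covering argument for log-concave measures is from Jambulapati, Lee, Liu and Sidford~\cite{JLLS}. Bounding a sum of probabilities by a log-volume parallels online row sampling~\cite{CMP}. What we add is a way to keep the covering bounds valid under deletions, and a decomposition of accuracy into tests whose repair cost matches their improbability.

\section{Model}

An \emph{item} $i$ is a nonnegative function $f_i$ on a common set of queries. For the set $S$ of live items let $F=\sum_{i\in S}f_i$. An output is a weight vector $w\ge0$ on $S$, and its \emph{size} is its number of nonzero entries. Writing $\hat F=\sum_i w_if_i$, we call $w$ an \emph{$\eps$-sparsifier} if $|\hat F(x)-F(x)|\le\eps F(x)$ for all $x$. The \emph{changeout} between two outputs is the number of items whose weights differ. Throughout, $0<\eps\le1/2$, and $p(A)$ denotes $\sum_{i\in A}p_i$.

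\head{Smooth norms:}
Fix $q\in[1,2]$, and let $f_i=N_i^q$ for seminorms $N_i$ on $\R^d$. The items are \emph{$L$-smooth}, with $L\ge1$, if there are seminorms $N_i\le\tilde N_i\le2N_i$ such that $\tilde f_i=\tilde N_i^q$ satisfies
\begin{equation}\label{eq:smooth}
\tilde f_i(z+x)+\tilde f_i(z-x)\le2\tilde f_i(z)+2L\tilde f_i(x)\quad\text{for all }x,z.
\end{equation}
The input has \emph{condition} $\kappa\ge1$ if, after a common scaling, $N_i(x)\le\|x\|_2$ for all items, and at all times $F(x)\ge\|x\|_2^q/\kappa$ for $x$ orthogonal to the kernel of $F$.

\head{Sensitivity and dimension:}
The sensitivity of $i\in S$ is $\sigma_i=\sup_{F(x)>0}f_i(x)/F(x)$. A class of items has \emph{total sensitivity} $\mathfrak S\ge1$ if $\sum_{i\in S}\sigma_i\le\mathfrak S$ for every $S$. It has \emph{dimension} $V\ge1$ if, for all positive multipliers $u_i$, the sets $\{i:u_if_i(x)>\theta\}$ form a family of VC dimension at most $V$.

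\subsection*{Problem formulations}

\head{Fully dynamic problem:}
Starting from $S=\emptyset$, items are inserted and deleted, with at most $m\ge2$ insertions. The parameters of the input class are known. After every update we must output an $\eps$-sparsifier. The \emph{amortized recourse} is the total changeout divided by the number of updates. Computation is unrestricted unless we say otherwise.

\begin{theorem}\label{thm:main}
In each case below, a deterministic online algorithm maintains an $\eps$-sparsifier with amortized recourse $O(\eps^{-2}\log^4(m/\eps))$ and the stated size.
\begin{enumerate}
\item[(a)] $L$-smooth norms on $\R^d$ with condition $\kappa$: size $O(Ld\,\eps^{-2}\log^6(m/\eps)\log(\kappa m))$.
\item[(b)] $f_i(x)=\langle v_i,x\rangle^2$ with arbitrary $v_i\in\R^d$: size $O(d\,\eps^{-2}\log^4(m/\eps))$.
\item[(c)] $f_i(x)=\mathbf 1[\langle v_i,x\rangle\ne0]$ with $v_i\in\mathbb F^d$, for any field $\mathbb F$: size $O(d\,\eps^{-2}\log^4m\,\log(dm))$.
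\item[(d)] Total sensitivity $\mathfrak S$ and dimension $V$: size $O(\mathfrak SV\eps^{-2}\log^2m)$. Here the recourse is $O(\eps^{-2}\log^2m)$.
\end{enumerate}
In case (b) there is also a randomized algorithm that is always correct and has the same size. Against an adaptive adversary it has the same recourse in expectation, and it uses an expected $\mathrm{poly}(m,d,1/\eps)$ arithmetic operations.
\end{theorem}

In the following, $\tilde O$ hides polylogarithmic factors in $m$, $n$, $1/\eps$, $W$ and $\kappa$.

\begin{corollary}
Recourse $\tilde O(\eps^{-2})$ and size $\tilde O(n/\eps^2)$ are achieved deterministically for
\begin{itemize}
\item spectral sparsifiers of $n$-vertex hypergraphs of any rank, with weights in $[1,W]$;
\item sums of symmetric submodular functions on $n$ elements, vanishing on $\emptyset$ and with values in $\{0\}\cup[1,W]$;
\item $\ell_q$ subspace embeddings in $\R^n$, for $1\le q\le2$ and condition $\kappa$.
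\end{itemize}
The same recourse is achieved for $k$-means coresets in $\R^d$ of size $O(k^2d\log(2k)\,\eps^{-2}\log^2m)$.
\end{corollary}

\begin{proof}
A hyperedge $e$ of weight $\omega_e$ has $q=2$ and $N_e(x)=\sqrt{\omega_e}\max_{u,v\in e}|x_u-x_v|$. Replace the maximum by the $\ell_s$ norm with $s=\max(2,2\log_2n)$. This loses a factor of at most $2$, and \eqref{eq:smooth} holds with $L=s-1$ by the inequality $\|z+x\|_s^2+\|z-x\|_s^2\le2\|z\|_s^2+2(s-1)\|x\|_s^2$~\cite{BCL}. On a connected component, Cauchy--Schwarz along a path gives $(\max x-\min x)^2\le nF(x)$. Hence $\kappa=2Wn^2$ suffices.

The Lov\'asz extension of a symmetric submodular function is a seminorm~\cite{JLLS}, and for $q=1$ every seminorm is $1$-smooth. The sets on which the sum vanishes are the unions of the parts of a partition. A vector $x$ orthogonal to the kernel sums to zero on each part, so the level sets $\{x>\theta\}$ split some part for an interval of $\theta$ of length at least $\|x\|_\infty$. Hence $\kappa=O(W\sqrt n)$.

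Rows satisfy \eqref{eq:smooth} with $L=1$, by the parallelogram law and the concavity and subadditivity of $t\mapsto t^{q/2}$. For $k$-means, $\mathfrak S=O(k)$~\cite{LS}. Each set in the definition of $V$ is an intersection of $k$ halfspaces in $d+2$ lifted coordinates, so $V=O(kd\log(2k))$.
\end{proof}

\head{Block problem:}
A \emph{block} is a fixed set of at most $T$ items, $T\ge2$, that are deleted one at a time. We allow a slack function $f_0\ge0$, which is zero except in case (a). An output is \emph{accurate} if $|\hat F-F|\le\eps(F+f_0)$, with sums taken over the live items of the block. The total changeout of a block includes creating its output and finally discarding it. The method of Bentley and Saxe~\cite{BS} reduces the dynamic problem to this one.

\begin{lemma}\label{lem:blocks}
Let $B=\lfloor\log_2m\rfloor+1$. Suppose that for $2\le T\le m$ the block problem can be solved with size $s$ and total changeout $cT$. Then the dynamic problem can be solved with size $Bs$, amortized recourse $O(Bc)$, and error at most $\eps(F+Bf_0)$.
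\end{lemma}

\begin{proof}
After the $t$-th insertion, divide the insertions into consecutive groups according to the binary expansion of $t$. When a group of length $2^j$ forms, discard the blocks inside it and start a block on its live items, with $T=\max(2,2^j)$. Output the sum of the at most $B$ block outputs. By the $t$-th insertion at most $t/2^j$ groups of length $2^j$ have formed, so the total changeout is at most $2Bct$.
\end{proof}

\section{Stable samples}

In this section we solve the block problem, assuming that suitable probabilities and tests are given. Let $J=\lceil\log_2T\rceil$. Each live item has a probability $p_i\in\{2^{-J},\dots,1/2,1\}$ and a coin $\chi_i\in\{0,1\}$. Its output weight is $w_i=\chi_i/p_i$.

\head{Tests:}
A test $\tau$ consists of a set $A_\tau\subseteq S$, a \emph{cost} $c_\tau\ge\max(1,p(A_\tau))$, and a failure condition that depends only on the coins in $A_\tau$. Let $\pi_\tau$ be its failure probability when the coins are independent and $\Pr[\chi_i=1]=p_i$.

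\head{Plans:}
A \emph{plan} specifies probabilities and a finite family of tests as functions of the deletions so far. It does not look at the coins, and it never lowers the probability of a live item. The plan has \emph{mass} $s$ if always $p(S)\le s$. It is \emph{sound} if the output is accurate whenever no test fails. For $0<\lambda\le1/12$, it is \emph{$\lambda$-safe} if always
\[
\sum_\tau e^{\lambda c_\tau}\pi_\tau\le1/4 .
\]

\begin{theorem}\label{thm:sample}
A sound, $\lambda$-safe plan of mass $s$ yields a deterministic solution of the block problem with size at most $2s+12$ and total changeout $O(\lambda^{-1}T\log T)$. Algorithm~\ref{alg} is always accurate with this size. Its expected total changeout and number of iterations are $O(\lambda^{-1}T\log T)$, even if the deletions are chosen with knowledge of all its random numbers.
\end{theorem}

We first add to the plan a \emph{size test}, with set $S$ and cost $c=\max(p(S),6)$, which fails if $\chi(S)>2c$. By the Chernoff bound it contributes at most $e^{c/12-c/3}<1/4$, so now
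\begin{equation}\label{eq:safe}
\sum_\tau e^{\lambda c_\tau}\pi_\tau\le1/2 .
\end{equation}
The random numbers form a table, with an infinite row of independent uniform values in $\{1,\dots,2^J\}$ for each item. To \emph{toss} item $i$ is to read the next value in its row and set $\chi_i=1$ exactly when that value is at most $2^Jp_i$.

\begin{algorithm}[t]
\caption{Maintaining the sample of a block}\label{alg}
\begin{algorithmic}[1]
\State toss every item, then call {\sc Repair}
\For{each deletion}
\State remove the item and update the plan
\State toss each item whose probability changed, then call {\sc Repair}
\EndFor
\Procedure{Repair}{}
\While{the weights are inaccurate or the size test fails}
\State choose a failed test $\tau$ by a fixed deterministic rule, and toss every item of $A_\tau$
\EndWhile
\State output the weights
\EndProcedure
\end{algorithmic}
\end{algorithm}

Soundness ensures that a failed test exists whenever one is needed. The run is determined by the table and the order of deletions. Let $C$ be the total cost of the tests chosen during the run.

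\begin{lemma}\label{lem:cost}
For a fixed order of deletions and any $M>0$, $\Pr[C\ge M]\le2^{T+1}e^{-\lambda M}$.
\end{lemma}

\begin{proof}
Record the run as a list of pairs $(t,\tau)$, meaning that $\tau$ was chosen when $t$ items had been deleted. Since the order is fixed, so is the plan at each time $t$. Fix a finite list $\xi=((t_1,\tau_1),\dots,(t_r,\tau_r))$.

If the record begins with $\xi$, then $\xi$ determines how often each item has been tossed before each entry. It therefore determines the table positions that hold the coins examined by $\tau_k$. These positions are disjoint for different $k$, because an examined coin is tossed again at once. Every coin was tossed with the current probability of its item. So the record begins with $\xi$ with probability at most $\prod_k\pi_{\tau_k}$.

If $C\ge M$, some finite prefix of the record has cost at least $M$. Hence
\[
\Pr[C\ge M]\le e^{-\lambda M}\sum_\xi\prod_k e^{\lambda c_{\tau_k}}\pi_{\tau_k}.
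\]
A list is a concatenation of at most $T+1$ sublists, one for each time. By \eqref{eq:safe}, the sum over the sublists for one time is at most $\sum_{r\ge0}2^{-r}=2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sample}]
Each output is accurate and passes the size test. Let $H$ count the tosses that give $1$. Each such toss sets a weight once, and that weight is erased once, so the total changeout is at most $2H$.

Let $Y$ be the sum of the probabilities of all tosses. Outside {\sc Repair}, an item is tossed once for each value its probability takes, so $Y\le2T+C$. For a fixed order, the running value of $\exp(H-(e-1)Y)$ is a supermartingale. Thus $H-2Y$ ever reaches $z$ with probability at most $e^{-z}$. Take $z=\ln T!+y$ with $y>0$, and $M=(z+T+1)/\lambda$. By Lemma~\ref{lem:cost} and a union bound over at most $T!$ orders, with probability at least $1-2e^{-y}$ the table satisfies
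\[
C<M\quad\text{and}\quad H\le4T+2M+z=O\big((T\log T+y)/\lambda\big)
\]
\emph{for all orders simultaneously}. The number of iterations is at most $C$. Integrating over $y$ gives the bounds in expectation. For $y=1$ the probability is positive, so a good table exists, and only its first $J+1+\lceil M\rceil$ columns are read. The deterministic algorithm fixes such a table when the block is created.
\end{proof}

\section{Stable PPS probabilities}

It remains to construct plans. We describe the probabilities by \emph{levels} $\ell_i\in\{0,\dots,J\}$, with $p_i=2^{\ell_i-J}$. Let $U=\{i\in S:p_i<1\}$. Items outside $U$ are always kept and cause no error.

Given a fitness function $\phi(\ell,S)$ and a price $a>0$, we start from $\ell=0$. Initially and after each deletion, we replace $\ell$ by
\begin{equation}\label{eq:stable}
\arg\max_{\ell'\ge\ell}\Big(\phi(\ell',S)-a\,\|p(\ell')-p(\ell)\|_1\Big),
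\end{equation}
breaking ties by a fixed rule. This is the $\alpha$-stable optimum of~\cite{CCDL}, with the $L_1$ distance they use for PPS sampling, restricted to upward moves.

\begin{lemma}\label{lem:stable}
Suppose that $\phi$ takes values in an interval of length $D$ and does not decrease when an item is deleted. Then rule \eqref{eq:stable} has mass at most $1+D/a$. After each application, every $\ell''\ge\ell$ satisfies
\[
\phi(\ell'',S)-\phi(\ell,S)\le a\,\|p(\ell'')-p(\ell)\|_1 .
\]
\end{lemma}

\begin{proof}
The initial mass is at most $1$. Staying put is a candidate in \eqref{eq:stable}, so a move that adds mass $\Delta$ raises $\phi$ by at least $a\Delta$. Since $\phi$ never decreases, the total added mass is at most $D/a$. For the second claim, $\ell''$ was also a candidate, and distances add along upward moves.
\end{proof}

To bound failure probabilities we use the standard inequality
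\begin{equation}\label{eq:mgf}
\E\exp\Big(\theta\sum_i(\chi_i-p_i)h_i\Big)\le\exp\Big(\theta^2\sum_ip_ih_i^2\Big)\quad\text{when all }|\theta h_i|\le1 .
\end{equation}
In particular, for $c\ge p(A)$ and $0<\delta\le1$, taking $\theta=\pm\delta/2$ gives
\begin{equation}\label{eq:count}
\Pr\big[\,|\chi(A)-p(A)|>\delta c\,\big]\le2e^{-\delta^2c/4}.
\end{equation}

\subsection{Sums of norms}

Let $f_i=N_i^q$, and let $f_0$ be homogeneous of degree $q$. Put
\[
Q=\{x:F(x)+f_0(x)\le1\},\qquad g_i(x)=N_i(x)/p_i^{1/q},\qquad |x|=\max_{i\in U}g_i(x),
\]
with $|x|=0$ if $U$ is empty. We call $p$ \emph{$\gamma$-fine} if two conditions hold. First, $|x|^q\le\gamma$ on $Q$. Second, for every $0<\eta\le\gamma^{1/q}$ there is a \emph{net} $\mathcal N_\eta$ of at most $\exp(\gamma/\eta^q)$ points such that each $x\in Q$ has some $x'\in\mathcal N_\eta$ with $|x-x'|\le\eta$.

Let $R$ be the least positive integer with $2^R\ge3600R^2T/\eps^2$, so that $R=O(\log(T/\eps))$. Set
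\[
\delta=\frac{\eps}{60R},\qquad\gamma=\frac{\delta^2}{4000},\qquad\lambda=\frac{\delta^2}{2000}.
\]

\subsubsection*{From nets to tests}

\begin{lemma}\label{lem:tests}
If $p$ is $\gamma$-fine, there is a sound, $\lambda$-safe family of tests.
\end{lemma}

\begin{proof}
Let $\eta_j=2^{-j}\gamma^{1/q}$ and $c_j=\eta_j^{-q}$. To each $x\in Q$ assign $x_0=0$ and points $x_j\in\mathcal N_{\eta_j}$ for $1\le j\le R$, so that $|x-x_j|\le\eta_j$ for all $j$. Fix $x$ and write $g_i=g_i(x)$. For $i\in U$ define
\[
t_i^j=\big(g_i(x_j)-2\eta_j\big)_+,\qquad h_i^j=(t_i^j)^q-(t_i^{j-1})^q .
\]
Then $t_i^0=0$. By the triangle inequality, $g_i-3\eta_j\le t_i^j\le g_i$, and $t_i^j=0$ unless $g_i>\eta_j$. Consequently
\begin{equation}\label{eq:h}
h_i^j=0\ \text{ unless }g_i>\eta_j,\qquad |h_i^j|\le12\eta_jg_i^{q-1}.
\end{equation}
Obtain $\bar h^j$ from $h^j$ by zeroing the entries of absolute value greater than $12/(\delta c_j)$. The $j$-th test of $x$ has the support of $\bar h^j$ as its set and has cost $c_j$. It fails if
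\[
\Big|\sum_{i\in U}(\chi_i-p_i)\bar h_i^j\Big|>\delta .
\]
This test depends on $x$ only through $(x_{j-1},x_j)$, so there are at most $e^{2\gamma c_j}$ distinct $j$-th tests.

\emph{Safety.} We have $\sum_{i\in U}p_ig_i^q\le F(x)\le1$. By \eqref{eq:h} the support of $\bar h^j$ has mass at most $c_j$, and since $q\le2$,
\[
\sum_ip_i(\bar h_i^j)^2\le144\eta_j^2\sum_{i:\,g_i>\eta_j}p_ig_i^q\,g_i^{q-2}\le144/c_j .
\]
By \eqref{eq:mgf} with $\theta=\pm\delta c_j/288$, the test fails with probability at most $2e^{-\delta^2c_j/576}$. As $c_j\ge2^j/\gamma$,
\[
\sum_\tau e^{\lambda c_\tau}\pi_\tau\le\sum_{j\ge1}2e^{(2\gamma+\lambda-\delta^2/576)c_j}\le\sum_{j\ge1}2e^{-\delta^2c_j/2000}\le\sum_{j\ge1}2e^{-2^{j+1}}<\tfrac14 .
\]

\emph{Soundness.} By homogeneity it suffices to show that $\Delta=|\hat F(x)-F(x)|\le\eps$ when $x\in Q$ and the $R$ tests of $x$ pass.

If $h_i^j$ was zeroed, then \eqref{eq:h} gives $g_i/\eta_j\ge(g_i/\eta_j)^{q-1}>1/\delta$, and so $|h_i^j|\le12\delta g_i^q$. Next consider $g_i^q-(t_i^R)^q$, noting that $\eta_R\le\delta^2/T$. If $g_i\ge\eta_R/\delta$, it is at most $6\eta_Rg_i^{q-1}\le6\delta g_i^q$. Otherwise it is at most $g_i^q\le\delta/T$. Since $\sum_jh_i^j=(t_i^R)^q$, we obtain
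\[
\Big|g_i^q-\sum_{j=1}^R\bar h_i^j\Big|\le18R\delta\,g_i^q+\delta/T .
\]
Now $\hat F(x)-F(x)=\sum_{i\in U}(\chi_i-p_i)g_i^q$, and $\sum_{i\in U}|\chi_i-p_i|g_i^q\le\hat F(x)+F(x)\le2+\Delta$. Therefore
\[
\Delta\le R\delta+18R\delta(2+\Delta)+\delta\le\tfrac{38}{60}\eps+\tfrac3{10}\Delta ,
\]
which gives $\Delta\le\eps$.
\end{proof}

\subsubsection*{From stability to nets}

Assume that the items are $L$-smooth with $N_i(x)\le\|x\|_2$, and let $f_0(x)=\mu\|x\|_2^q$ with $\mu>0$. Our fitness function is
\[
\phi(\ell,S)=\ln\int_{\R^d}e^{-G(x)}\,dx,\qquad G=f_0+\sum_{i\in S}\Big(1-\frac{\ell_i}{J}\Big)\tilde f_i .
\]
Deleting an item cannot decrease $\phi$. Since $\mu\|x\|_2^q\le G(x)\le(\mu+4T)\|x\|_2^q$, the range of $\phi$ has length at most $D=d\ln(1+4T/\mu)$. Set
\[
K=64L/\gamma,\qquad r=2\log_2(2T),\qquad a=1/(3r^2JK).
\]

\begin{lemma}\label{lem:fine}
The probabilities given by \eqref{eq:stable} are always $\gamma$-fine.
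\end{lemma}

\begin{proof}
Let $\nu$ be the probability measure with density proportional to $e^{-G}$. It is symmetric and log-concave. Put $\rho_i=\E_\nu\tilde f_i$. Raising the level of $i\in U$ by one adds mass $p_i$, and by Jensen's inequality it raises $\phi$ by $\ln\E_\nu e^{\tilde f_i/J}\ge\rho_i/J$. So Lemma~\ref{lem:stable} gives the PPS condition
\[
\rho_i\le aJp_i\qquad(i\in U).
\]

Borell's lemma~\cite{Bor} states that if $\nu$ is log-concave and a symmetric convex set $Z$ has $\nu(Z)\ge2/3$, then $\nu(\R^d\setminus rZ)\le2^{-(r+1)/2}$ for $r\ge1$. By Markov's inequality it applies to $Z=\{\tilde f_i\le3\rho_i\}$. Thus, outside a set of measure $1/(2T)$, we have $f_i\le3r^2\rho_i\le p_i/K$. It follows that the symmetric set $\mathcal W=\{z:|z|^q\le1/K\}$ has $\nu(\mathcal W)\ge1/2$.

The function $G$ is even and satisfies \eqref{eq:smooth}, because $f_0$ satisfies it with constant $1$. By symmetry and the inequality of arithmetic and geometric means,
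\[
\nu(x+\mathcal W)=e^{-\phi}\int_{\mathcal W}\frac{e^{-G(z+x)}+e^{-G(z-x)}}2\,dz\ \ge\ e^{-LG(x)}\nu(\mathcal W).
\]
Take any points of $Q$ at pairwise $|\cdot|$-distance greater than $\eta$, and multiply them by $\beta=2/(K^{1/q}\eta)$. The translates of $\mathcal W$ by the resulting points are disjoint. Since $G\le4$ on $Q$, at each of these points $G\le4\beta^q\le16/(K\eta^q)$. So the number of points is at most
\[
2\exp\big(16L/(K\eta^q)\big)=2\exp\big(\gamma/(4\eta^q)\big).
\]
For $\eta^q\le\gamma$ this is at most $\exp(\gamma/\eta^q)$, and a maximal such set of points is the required net. Finally, if some $x\in Q$ had $|x|^q>\gamma$, the three points $-x,0,x$ would contradict the bound $2e^{1/4}<3$ at $\eta^q=\gamma$.
\end{proof}

Lemmas~\ref{lem:stable}, \ref{lem:tests} and~\ref{lem:fine} give a sound, $\lambda$-safe plan of mass
\[
1+D/a=O\big(1+Ld\,\eps^{-2}\log^5(T/\eps)\ln(1+4T/\mu)\big).
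\]
Apply Theorem~\ref{thm:sample} and Lemma~\ref{lem:blocks} with accuracy $\eps/2$ and $\mu=1/(\kappa B)$. For $x$ orthogonal to the kernel of the overall sum $F$, we have $Bf_0(x)\le F(x)$, so the error is at most $\eps F(x)$. Adding a kernel vector changes neither $F$ nor $\hat F$. This proves Theorem~\ref{thm:main}(a).

\subsection{Matrices}

For $f_i(x)=\langle v_i,x\rangle^2$ we need no slack, and the nets are explicit. Let $A=\sum_{i\in S}v_iv_i^\top$. The sensitivities are the leverage scores $\sigma_i=v_i^\top A^+v_i$. They sum to at most $d$ and never decrease under deletions, so we can use them directly in place of \eqref{eq:stable}. Let $K=\ln(2T+1)/\gamma$, and let $p_i$ be the least permitted value that is at least $\min(1,K\sigma_i)$. The mass is at most $1+2Kd=O(d\,\eps^{-2}\log^3(T/\eps))$.

\begin{lemma}
These probabilities are $\gamma$-fine. For $x\in Q$, the point $x_j$ can be computed with $\mathrm{poly}(T,d,1/\eps)$ arithmetic operations.
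\end{lemma}

\begin{proof}
We use the perceptron argument for covering numbers~\cite{Zha}. Write $\langle x,y\rangle_A=x^\top Ay$ and $b_i=A^+v_i/\sqrt{p_i}$. For $i\in U$ we have $g_i(x)=|\langle b_i,x\rangle_A|$ and $\|b_i\|_A^2=\sigma_i/p_i\le1/K$. On $Q$ we have $\|x\|_A\le1$, so $|x|^2\le1/K\le\gamma$.

Given $x\in Q$, start with $x'=0$. While some $i\in U$ has $|\langle b_i,x-x'\rangle_A|>\eta$, add $\pm\eta Kb_i$ to $x'$, with the sign of that inner product. Each step reduces $\|x-x'\|_A^2$ by at least $\eta^2K$, so there are at most $1/(K\eta^2)$ steps. The number of possible results is at most $(2T+1)^{1/(K\eta^2)}=\exp(\gamma/\eta^2)$. For $\eta=\eta_j$, the number of steps is at most $4^R=\mathrm{poly}(T/\eps)$.
\end{proof}

Lemma~\ref{lem:tests}, Theorem~\ref{thm:sample} and Lemma~\ref{lem:blocks} now prove case (b).

For the randomized version, run Algorithm~\ref{alg} in each block with a fresh table. A block's items are fixed before its table is drawn, so Theorem~\ref{thm:sample} applies whatever the adversary has seen. Accuracy is checked by testing whether the two matrices $\eps A\pm(\sum_iw_iv_iv_i^\top-A)$ are positive semidefinite. If one is not, symmetric Gaussian elimination finds a violated query $x$, which we scale to $F(x)=1$. By the proof of Lemma~\ref{lem:tests}, one of the $R$ tests of $x$ fails, and we can compute all of them. Each iteration therefore takes polynomially many arithmetic operations, counting square roots as operations.

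\subsection{Linear codes}

Here we use rule \eqref{eq:stable} with a combinatorial fitness function. For $0\le j<J$ let $Y_j=\{i\in S:\ell_i\le j\}$, and put
\[
\phi(\ell,S)=-\sum_{j<J}\rank(Y_j),\qquad\delta=\eps/J,\qquad\lambda=\delta^2/8,\qquad\frac1a=32\delta^{-2}\ln\big(10Jd(T+1)\big),
\]
where the rank of a set of items is that of their vectors. By Lemma~\ref{lem:stable} the mass is at most $1+dJ/a$. Call $C=\{i\in Y_j:\langle v_i,x\rangle\ne0\}$ the \emph{support} of $x$ in $Y_j$, and let $\beta_j=2^{J-j-1}/a$.

\begin{lemma}\label{lem:codes}
Every nonempty support in $Y_j$ has size at least $\beta_j$. For each integer $k\ge1$, at most $(d(T+1))^k$ supports in $Y_j$ have size at most $k\beta_j$.
\end{lemma}

\begin{proof}
Raising a set $X\subseteq Y_j$ to level $j+1$ adds mass at most $2^{j+1-J}|X|$ and removes $X$ from $Y_j$. So Lemma~\ref{lem:stable} gives
\begin{equation}\label{eq:rank}
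|X|\ge\beta_j\big(\rank(Y_j)-\rank(Y_j\setminus X)\big).
\end{equation}
Removing a nonempty support lowers the rank, which proves the first claim.

The second follows by Karger's contraction argument, used for codes in~\cite{KPS}. Repeatedly pick a uniformly random item of $Y_j$ outside the span of those already picked, until this span has codimension at most $k$ in the span of $Y_j$. At codimension $h$ there are at least $h\beta_j$ candidates, by \eqref{eq:rank}. A given support of size at most $k\beta_j$ is therefore avoided with probability at least $\prod_{h=k+1}^d(1-k/h)\ge d^{-k}$. If $C$ is avoided, then $Y_j\setminus C$ consists of all items of $Y_j$ in the span of the picked items and at most $k$ others. So any outcome avoids at most $(T+1)^k$ supports.
\end{proof}

For each $j<J$ and each nonempty support $C$ in $Y_j$, make a test with set $A=\{i\in C:\ell_i=j\}$ and cost $c=2^{j-J}|C|$. It fails if $|\chi(A)-p(A)|>\delta c$. If no test fails, the items of level $j$ contribute an error of at most $\delta|C|\le\delta F(x)$ at any query $x$. Summing over the $J$ levels shows that the plan is sound.

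With $k=\lceil|C|/\beta_j\rceil$ we have $|C|\ge k\beta_j/2$, and hence $c\ge k/(4a)\ge1$. By \eqref{eq:count} and Lemma~\ref{lem:codes},
\[
\sum_\tau e^{\lambda c_\tau}\pi_\tau\le J\sum_{k\ge1}(d(T+1))^k\cdot2e^{-\delta^2k/(32a)}\le2J\sum_{k\ge1}(10J)^{-k}<\tfrac14 .
\]
Theorem~\ref{thm:sample} and Lemma~\ref{lem:blocks} now prove case (c).

\subsection{Coresets}

Sensitivities never decrease under deletions, so they too can be used directly. Let $\delta=\eps/2$, $\lambda=\delta^2/8$ and $K=8\delta^{-2}(V\ln(T+1)+3)$. Let $p_i$ be the least permitted value that is at least $\min(1,K\sigma_i)$. The mass is at most $1+2K\mathfrak S$.

For each distinct set $A_{x,\theta}=\{i\in U:f_i(x)/p_i>\theta\}$, make a test with cost $c=\max(p(A_{x,\theta}),K)$. It fails if $|\chi(A_{x,\theta})-p(A_{x,\theta})|>\delta c$. By the Sauer--Shelah lemma there are at most $(T+1)^V$ tests. By \eqref{eq:count},
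\[
\sum_\tau e^{\lambda c_\tau}\pi_\tau\le2(T+1)^Ve^{-\delta^2K/8}<\tfrac14 .
\]
For $i\in U$ we have $f_i(x)/p_i\le F(x)/K$. So if no test fails,
\[
|\hat F(x)-F(x)|\le\int_0^{F(x)/K}\delta\big(p(A_{x,\theta})+K\big)\,d\theta\le2\delta F(x).
\]
Theorem~\ref{thm:sample} and Lemma~\ref{lem:blocks} give case (d), which completes the proof of Theorem~\ref{thm:main}.

\section{Concluding Remarks}

We have shown that polylogarithmic recourse against an adaptive adversary does not depend on graph structure. It is available for sums of smooth norms, for linear codes, and for coresets based on sensitivity sampling.

Our recourse bounds are amortized, and we do not know whether they can hold for every single update. Case (a) depends logarithmically on the condition of the input. We give a polynomial-time algorithm only for case (b). For hypergraphs, our repair loop has to find a violated query, and we know of no efficient way to do so. Polylogarithmic update \emph{time} for hypergraphs against an adaptive adversary remains open, but our results show that recourse does not stand in its way.

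\end{document}
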